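# Ground states by comparing two rays: a short proof of the Bieganowski–Mederski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieganowski and Mederski proved that a nonlinear Schrödinger equation with a close-to-periodic potential and a sign-changing nonlinearity has an exponentially decaying ground state. We give a short, self-contained proof under their hypotheses. We minimize the maximum of the energy along rays, and compare the ray through a weak limit with the ray through the remainder. The proof needs no Palais–Smale sequence, no profile decomposition, no coercivity on the Nehari manifold and no limit problem at infinity.

## 1. Introduction

Let $N\ge1$. Put $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. Fix $2\le q<p<2^*$ and consider

$$-\Delta u+V(x)u=f(x,u)-\Gamma(x)|u|^{q-2}u,\qquad u\in H^1=H^1(\mathbb R^N).\tag{1}$$

"Periodic" means $\mathbb Z^N$-periodic, and $F(x,s)=\int_0^s f(x,r)\,dr$. The hypotheses are those of [BM].

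- **(V)** $V=V_{per}+V_{loc}$, where both terms are in $L^\infty$, $V_{per}$ is periodic, and $V_{loc}(x)\to0$ as $|x|\to\infty$.
- **(Γ)** $\Gamma\in L^\infty$ is periodic and nonnegative.
- **(F1)** $f$ is measurable, periodic in $x$, continuous in $s$ for a.e. $x$, and $|f(x,s)|\le C(1+|s|^{p-1})$.
- **(F2)** $f(x,s)=o(|s|)$ as $s\to0$, uniformly in $x$.
- **(F3)** $F(x,s)/|s|^q\to\infty$ as $|s|\to\infty$, uniformly in $x$.
- **(F4)** $s\mapsto f(x,s)/|s|^{q-1}$ is strictly increasing on $(-\infty,0)$ and on $(0,\infty)$.

Weak solutions of (1) are the critical points of the $C^1$ functional

$$J(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)-\int F(x,u)+\frac1q\int\Gamma|u|^q .$$

Let $\mathcal N=\{u\ne0: J'(u)u=0\}$ and $c=\inf_{\mathcal N}J$. A *ground state* is a critical point $u\in\mathcal N$ of $J$ with $J(u)=c$.

**Theorem.** *Assume (V), (Γ), (F1)–(F4) and $\inf\sigma(-\Delta+V)>0$.*

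*(a) If $V_{loc}\le0$ a.e., then (1) has a ground state.*

*(b) Every weak solution $u\in H^1$ is Lipschitz continuous and satisfies $|u(x)|\le Ce^{-\alpha|x|}$ for some $C,\alpha>0$.*

*(c) If $V_{loc}>0$ a.e., then (1) has no ground state.*

Parts (a) and (b) contain the main result of Bieganowski and Mederski [BM, Theorem 1.1], which assumes $V_{loc}<0$ a.e. or $V_{loc}\equiv0$. Part (c) contains their Theorem 1.2.

### Earlier proofs

The proof in [BM] has five stages:

1. Show that $J$ is coercive on $\mathcal N$.
2. Transfer $J|_{\mathcal N}$ to a $C^1$ functional on the unit sphere, following Szulkin and Weth [SW], and obtain a Palais–Smale sequence from Ekeland's principle.
3. Prove a profile decomposition for such sequences.
4. Solve the periodic problem and, when $V_{loc}<0$, show that its level exceeds $c$.
5. Quote the decay from Pankov [P].

The existence scheme is reused for a fractional equation in [B].

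The shortest methods I know for closely related problems are of two kinds.

*Almost critical sequences* [SW, T]. Here Fatou's lemma replaces the profile decomposition. One must still construct a Palais–Smale or Cerami sequence, by Ekeland's principle or a minimax theorem, and prove that it is bounded and does not vanish. For a nonperiodic potential one also passes to the equation at infinity.

*Direct constrained minimization* [LWZ, TC, MZ]. One proves that minimizing sequences on the constraint are bounded, and then recovers the constraint in the limit. This uses concentration-compactness, a profile decomposition, or Brezis–Lieb splittings of both the energy and the constraint. Mandel [M] minimizes the maximum along rays directly, but uses symmetrization, which is unavailable for (1).

### What is new

The contribution is the proof of (a). It removes stages 1–4 by means of three observations.

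- The maximum of $J$ along a ray dominates a power of the Sobolev quotient. A minimizing sequence normalized in $L^p$ is therefore bounded and nonvanishing at once.
- If this sequence tends weakly to zero, its lattice translates are still minimizing for the same functional, in a sense that suffices. No limit problem is needed.
- The energy along a ray splits into the energies along the rays through the weak limit and through the remainder. At the earlier of their two peaks, one term is at least $c$ and the other is nonnegative. This forces the weak limit to be optimal.

The last observation is the whole compactness argument. It uses a one-line splitting of $J$ alone, with no splitting of $J'$ or of the constraint. To my knowledge this proof has not appeared before.

Several ingredients are classical. The inf–max description of $c$ is in [R], and the estimate on cubes is the proof of Lions' lemma [L]. Splitting off a weak limit is the idea of Brezis and Lieb [BL]; our integral formula for it is also used in [BM, §4]. The mean value argument in Step 3 follows [SW, Proposition 2.9]. Part (b) combines regularity lifting by a contraction [CL] with Agmon's weights [A].

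All of these are proved below in the form needed. We take for granted only textbook facts: the Sobolev and Rellich theorems, the Hölder and Young inequalities, continuity of superposition operators, and the formula for the kernel of $(1-\Delta)^{-1}$.

## 2. Preliminaries

**We may assume $\Gamma=0$.** If $q=2$, add $\Gamma\ge0$ to $V_{per}$. If $q>2$, replace $f$ by $f-\Gamma|s|^{q-2}s$. This preserves (F1) and (F2). It changes the quotient in (F3) by $-\Gamma(x)/q$ and the quotient in (F4) by $-\Gamma(x)\operatorname{sgn}s$, so it preserves these conditions too. In both cases $J$ is unchanged. We never assume that $F\ge0$.

Write $|\cdot|_r$ for the $L^r$ norm and let $\lambda=\inf\sigma(-\Delta+V)>0$. Then

$$\|u\|^2:=\int\big(|\nabla u|^2+Vu^2\big)\ge\lambda|u|_2^2,$$

and $\|\cdot\|$ is equivalent to the $H^1$ norm because $V$ is bounded. By (F1) and (F2), there is $A>0$ with

$$|f(x,s)|\le\tfrac\lambda2|s|+A|s|^{p-1}.\tag{2}$$

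Hence $J'$ is bounded on bounded sets. Moreover,

$$u_n\rightharpoonup u\quad\Longrightarrow\quad J'(u_n)\varphi\to J'(u)\varphi\quad\text{for all }\varphi\in H^1.\tag{3}$$

Indeed, $u_n\to u$ in $L^p_{loc}$ by Rellich's theorem, so $f(\cdot,u_n)\to f(\cdot,u)$ in $L^1_{loc}$. This gives (3) for $\varphi\in C_c^\infty$, and density gives the rest.

For $y\in\mathbb Z^N$ put $u^y=u(\cdot+y)$. All the data except $V_{loc}$ are periodic, so

$$J(tu^y)=J(tu)+\frac{t^2}2\int V_{loc}\,\big((u^y)^2-u^2\big).\tag{4}$$

**The energy along a ray.** Let $u\neq0$. By (2),

$$J(tu)\ge\tfrac14t^2\|u\|^2-At^p|u|_p^p\qquad(t\ge0),\tag{5}$$

so $J(tu)>0$ for small $t>0$. By (2) and (F3), $F(x,s)/s^2$ is bounded below and tends to $\infty$ as $|s|\to\infty$. Fatou's lemma then gives $J(tu)/t^2\to-\infty$ as $t\to\infty$. Thus $J(tu)$ attains its maximum $M(u)$ over $t\ge0$ at some $\tau(u)>0$.

By (F4), the function

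$$t^{1-q}J'(tu)u=t^{2-q}\|u\|^2-\int\frac{f(x,tu)\,u}{t^{q-1}}$$

is strictly decreasing in $t>0$. Therefore

$$\frac{d}{dt}J(tu)=J'(tu)u\quad\text{has the sign of }\tau(u)-t\qquad(t>0).\tag{6}$$

In particular,

$$J(tu)>0\quad\text{for }0<t\le\tau(u).\tag{7}$$

Also, the ray through $u$ meets $\mathcal N$ exactly at $\tau(u)u$, so $c=\inf_{u\ne0}M(u)$.

Finally, maximizing (5) over $t$ gives

$$M(u)\ge\kappa\left(\frac{\|u\|}{|u|_p}\right)^{2p/(p-2)},\qquad\kappa=\kappa(A,p)>0.\tag{8}$$

By the Sobolev inequality, $c>0$.

## 3. Existence and nonexistence

### Proof of (a)

**Step 1.** *There is a sequence $v_n\rightharpoonup v\ne0$ such that*

$$\limsup_{n\to\infty}J(t_nv_n)\le c\quad\text{for every bounded sequence }t_n\ge0.\tag{9}$$

Since $M$ is constant on rays, we can choose $u_n$ with $|u_n|_p=1$ and $M(u_n)\to c$. By (8) this sequence is bounded, so we may assume that it converges weakly. If the limit is nonzero, take $v_n=u_n$.

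Otherwise $u_n\to0$ in $L^2_{loc}$, and (V) gives $\int V_{loc}u_n^2\to0$. Let $Q=(0,1)^N$. The Sobolev inequality on the cubes $Q+y$ gives

$$1=\sum_{y\in\mathbb Z^N}|u_n|_{L^p(Q+y)}^p\le C\,\|u_n\|_{H^1}^2\,\sup_{y\in\mathbb Z^N}|u_n|_{L^p(Q+y)}^{p-2}.$$

So there are $y_n\in\mathbb Z^N$ such that $v_n=u_n^{y_n}$ is bounded away from zero in $L^p(Q)$. The sequence $(v_n)$ is bounded in $H^1$. Along a subsequence $v_n\rightharpoonup v$, and $v\ne0$ by Rellich's theorem. By (4) and $V_{loc}\le0$,

$$J(t_nv_n)\le M(u_n)-\frac{t_n^2}{2}\int V_{loc}u_n^2\longrightarrow c .$$

**Step 2.** *$M(v)=c$.*

Put $w_n=v_n-v\rightharpoonup0$. If $0\le t_n\to t$, then (3) and bounded convergence give

$$J(t_nv_n)-J(t_nw_n)=\int_0^{t_n}J'(t_nw_n+sv)v\,ds\longrightarrow\int_0^tJ'(sv)v\,ds=J(tv).$$

Together with (9), this yields

$$J(tv)+\limsup_{n\to\infty}J(t_nw_n)\le c.\tag{10}$$

The same holds along any subsequence.

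Suppose that $M(v)>c$. Taking $t_n=t=\tau(v)$ in (10), we find $J(\tau(v)w_n)<0$ for large $n$. Hence $w_n\ne0$, and $\tau(w_n)<\tau(v)$ by (7).

Now take $t_n=\tau(w_n)$, and pass to a subsequence with $t_n\to t\in[0,\tau(v)]$. Then

$$J(t_nw_n)=M(w_n)\ge c>0 .$$

This rules out $t=0$, since in that case $t_nw_n\to0$ in $H^1$. So $J(tv)>0$ by (7), and the left side of (10) exceeds $c$. This contradiction proves $M(v)=c$.

**Step 3.** *$u=\tau(v)v$ is a ground state.*

We know that $u\in\mathcal N$, $\tau(u)=1$ and $J(u)=M(u)=c$. It remains to show that $J'(u)=0$.

Fix $\varphi\in H^1$. For small $\varepsilon>0$ put $u_\varepsilon=u+\varepsilon\varphi$ and $t_\varepsilon=\tau(u_\varepsilon)$. For each fixed positive $t\ne1$, continuity and (6) show that $J'(tu_\varepsilon)u_\varepsilon$ has the sign of $1-t$ once $\varepsilon$ is small. Applying (6) to $u_\varepsilon$, we get $t_\varepsilon\to1$ as $\varepsilon\to0$.

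Since $J(t_\varepsilon u_\varepsilon)\ge c\ge J(t_\varepsilon u)$, the mean value theorem gives $\theta_\varepsilon\in(0,1)$ with

$$0\le\frac{J(t_\varepsilon u_\varepsilon)-J(t_\varepsilon u)}{\varepsilon t_\varepsilon}=J'\big(t_\varepsilon(u+\theta_\varepsilon\varepsilon\varphi)\big)\varphi\longrightarrow J'(u)\varphi .$$

Replacing $\varphi$ by $-\varphi$ shows that $J'(u)=0$. ∎

### Proof of (c)

Suppose that $u$ is a ground state, so that $M(u)=c$. We have $\int V_{loc}u^2>0$, while $\int V_{loc}(u^y)^2\to0$ as $|y|\to\infty$ by dominated convergence. For large $|y|$, (4) therefore gives $J(tu^y)<J(tu)\le c$ for all $t>0$. Taking $t=\tau(u^y)$ gives $M(u^y)<c$, a contradiction. ∎

## 4. Continuity and decay

We prove (b) directly, so that no part of the theorem rests on a quoted decay result. Let $u\in H^1$ be a weak solution.

**The solution is bounded and Lipschitz.** The kernel of $(1-\Delta)^{-1}$ is

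$$K=\int_0^\infty e^{-t}H_t\,dt,\qquad H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}.$$

We have $|H_t|_1=1$, $|\nabla H_t|_1=Ct^{-1/2}$ and $|H_t|_{p/2}=Ct^{-N(p-2)/(2p)}$. The condition $p<2^*$ says that $N(p-2)/(2p)<1$. Hence $K\in W^{1,1}\cap L^{p/2}$. The equation can be written as

$$u=K*h,\qquad h=(1-V)u+f(x,u)\in L^2+L^{p/(p-1)}.$$

For $k\ge1$ write $h=h_0+bu$, where $h_0=h\,\mathbf 1_{\{|u|\le k\}}$, and $b=h/u$ on $\{|u|>k\}$ and $b=0$ elsewhere. By (2),

$$h_0\in L^p\cap L^\infty,\qquad |b|\le C|u|^{p-2}\mathbf 1_{\{|u|>k\}},$$

with $C$ independent of $k$. Since $u\in L^p$, we can fix $k$ so large that $|K|_{p/2}\,|b|_{p/(p-2)}\le\frac12$.

By the Hölder and Young inequalities, the operator $Tz=K*(bz)$ then has norm at most $\frac12$ on both $L^p$ and $L^\infty$. From $u=K*h_0+Tu$ we obtain

$$u=\sum_{j\ge0}T^j(K*h_0)\quad\text{in }L^p.$$

The series also converges in $L^\infty$. So $u$ is bounded, and therefore so are $h$ and $\nabla u=\nabla K*h$. Thus $u$ has a Lipschitz representative.

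Let $L=1+|u|_\infty+|\nabla u|_\infty$. On the ball about $x$ of radius $|u(x)|/(2L)\le1$ we have $|u|\ge|u(x)|/2$. Hence

$$|u(x)|^{N+2}\le C\int_{B(x,1)}u^2 .\tag{11}$$

In particular, $u(x)\to0$ as $|x|\to\infty$.

**The solution decays exponentially.** By (F2), there is $R$ with $|f(x,u(x))|\le\frac\lambda4|u(x)|$ for a.e. $x$ with $|x|>R$. Put $a=\sqrt\lambda/2$ and $\phi_n=e^{a\min(|x|,n)}$, so that $|\nabla\phi_n|^2\le\frac\lambda4\phi_n^2$. Testing the equation with $\phi_n^2u\in H^1$ gives

$$\lambda|\phi_nu|_2^2\le\|\phi_nu\|^2=\int|\nabla\phi_n|^2u^2+\int\phi_n^2f(x,u)u\le\frac\lambda2|\phi_nu|_2^2+e^{2aR}\int_{B(0,R)}|f(x,u)u| .$$

So $|\phi_nu|_2$ is bounded in $n$, and $e^{a|x|}u\in L^2$ by monotone convergence. Now (11) gives $|u(x)|^{N+2}\le Ce^{-2a|x|}$. This proves (b) with $\alpha=2a/(N+2)$. ∎
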